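\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Hotelling's F Test in the Presence of Arbitrary Covariance Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This study extends the Bakirov--Sz\'ekely inequality from the t test to Hotelling's F test of $p$ joint restrictions. The test uses $n$ asymptotically independent normal estimators whose covariance matrices may differ in both scale and shape. For every $p$, equal covariance matrices are least favorable beyond a threshold that depends only on $p$. The F test therefore has exact size at all small levels once $n$ exceeds a bound that depends only on $p$. For two restrictions, this covers all levels up to 5\%, and a chi-square version is valid for every $n$. If no estimator dominates the others, the F test is valid at all levels below $\PP(\chi^2_p>p+2)$, and this cutoff is sharp.
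\end{abstract}

\section{Introduction}

Time series, spatial, and clustered data are often both dependent and heterogeneous. Fixed-smoothing asymptotics accounts for the randomness of robust variance estimators in such data (Kiefer and Vogelsang, 2005). With a suitable variance estimator, the Wald statistic has a standard F limit (Bester, Conley and Hansen, 2011; Sun, 2013). These F limits, however, require the second moments to be homogeneous across the sample.

For a single restriction, homogeneity can be dropped. Bakirov and Sz\'ekely (2005) prove that the t test is conservative for independent normal observations with arbitrary variances at all two-sided levels up to $\PP(\chi_1^2>3)\approx0.083$. Ibragimov and M\"uller (2010) build a widely used method on this inequality: split the data into groups, estimate the parameter in each group, and apply the t test to the estimates. For joint hypotheses, the natural counterpart is Hotelling's test, which Hounyo and Kim (2025) use as a benchmark. To our knowledge, it has not been shown to keep its level under arbitrary covariance matrices for any $p\geq2$ at any level. The difficulty is that the least favorable linear combination is selected from the data, and the pattern of the variances changes with that combination.

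We obtain three results. First, for every $p$, the F tail bounds the tail of the statistic beyond a threshold that depends on neither the covariance matrices nor, on the self-normalized scale, the number of groups. Second, if no group carries too large a share of the total variance, the F test is valid at every level below $\PP(\chi_p^2>p+2)$. This range includes 1\%, 5\%, and 10\%, and the test over-rejects just above it. Third, for $p=2$, we reach the 5\% level with no condition on the covariance matrices. All three results are exact inequalities at a fixed number of groups.

The closest earlier results use only the symmetry of the observations. Following Eaton and Efron (1970), Pinelis (1994) bounds the tail of the self-normalized statistic by $2e^3/9\approx4.46$ times the chi-square tail. In the normal model, we replace the constant by one and the chi-square tail by the exact F tail. Canay, Romano and Shaikh (2017) obtain valid joint tests from sign changes, with critical values that depend on the data. Fujikoshi (1997), Jing et al.\ (2026), and Liu et al.\ (2026) approximate the distribution of Hotelling's statistic as the number of observations grows. The last of these allows unequal covariance matrices, but its error bounds do not determine the sign of the size distortion.

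Our results fall short of the scalar theorem in two respects. The F critical values are justified only when the number of groups exceeds a constant that we do not compute. Also, for $p\geq3$ with dominant groups, we cover only sufficiently small levels.

Section 2 describes the setting and the test statistic. Section 3 derives an exact formula for the limiting distribution. Section 4 gives the validity results, and Section 5 applies them to regressions with time-varying second moments. Section 6 concludes, and the appendix contains the proofs.

\section{Basic Setting and Test Statistic}

We test $H_0:\beta=\beta_0$ for a parameter $\beta\in\mathbb R^p$ with $p\geq2$. A sample of size $T$ is split into $n>p$ groups, and group $i$ yields an estimator $\hat\beta_i$.

\begin{assumption}\label{A1}
As $T\to\infty$ with $n$ fixed, $\sqrt T(\hat\beta_i-\beta)\to^dX_i$ jointly over $i=1,\ldots,n$. The vectors $X_i\sim N(0,\Sigma_i)$ are independent, and each $\Sigma_i$ is positive definite.
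\end{assumption}

Let $\bar\beta$ be the average of the $\hat\beta_i$, and define
\[
\hat\Omega=\frac1{n-1}\sum_{i=1}^n(\hat\beta_i-\bar\beta)(\hat\beta_i-\bar\beta)',\qquad
F_T=\frac{n(n-p)}{p(n-1)}(\bar\beta-\beta_0)'\hat\Omega^{-1}(\bar\beta-\beta_0).
\]
Here $\hat\Omega$ is the series variance estimator built from $n-1$ orthonormal contrasts of the groups. The F test of level $\alpha$ rejects when $F_T$ exceeds the $1-\alpha$ quantile of $F_{p,n-p}$.

\section{Fixed-smoothing Asymptotic Distribution}

Define
\[
S=\sum_{i=1}^nX_i,\qquad V=\sum_{i=1}^nX_iX_i',\qquad W=S'V^{-1}S\in[0,n].
\]
Under the null, the continuous mapping theorem gives
\[
F_T\to^d\frac{n-p}{p}\cdot\frac W{n-W},\qquad W_T:=\frac{npF_T}{n-p+pF_T}\to^dW.
\]
The distribution of $W$ is continuous. When the $\Sigma_i$ are equal, $W/n$ is Beta$(p/2,(n-p)/2)$. We write $\rho_n$ and $\pi_n$ for the density and the upper tail probability of $W$ in that case. The limiting null rejection probability of the F test is thus $\PP(W>x_{n,\alpha})$, where $\pi_n(x_{n,\alpha})=\alpha$.

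For general $\Sigma=(\Sigma_1,\ldots,\Sigma_n)$, it is easier to work with a tilted law. Let $N=\E(\det V)^{1/2}$, and let $\PP^*_\Sigma$ have density $(\det V)^{1/2}/N$ with respect to the law $\PP_\Sigma$ of $(X_1,\ldots,X_n)$. We drop the subscript when no confusion can arise.

\begin{lemma}\label{mix}
(a) Given $X_1,\ldots,X_n$, draw $\eta\sim N(0,V^{-1})$, and put $\Sigma_i^\eta=(\Sigma_i^{-1}+\eta\eta')^{-1}$. Under $\PP_\Sigma$, the conditional law of $(X_1,\ldots,X_n)$ given $\eta$ is $\PP^*_{\Sigma^\eta}$.

(b) If the $\Sigma_i$ are equal, then $W$ has density $\rho_n$ under $\PP^*_\Sigma$.
\end{lemma}

Hence a tail bound that holds under every tilted law also holds under every $\PP_\Sigma$. For a unit vector $\omega\in\mathbb R^p$ and $r>0$, let
\begin{equation}\label{y}
s_i=\omega'\Sigma_i\omega,\qquad y_i=\frac{rs_i}{1+rs_i},\qquad Y=\sum_{i=1}^ny_i.
\end{equation}
Let $d\omega$ be the uniform probability measure on the sphere, and let $c_p=2^{-p/2}/\Gamma(p/2)$.

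\begin{theorem}\label{rep}
There are weights $c_J(\omega)\geq0$, indexed by the sets $J\subset\{1,\ldots,n\}$ with $|J|\leq p$, such that for all $f\in C^p[0,n]$,
\[
N\,\E^*f(W)=c_p\int\!\!\int_0^\infty r^{p/2-1}\prod_{i=1}^n(1-y_i)^{1/2}
\sum_Jc_J(\omega)\Big[\prod_{i\in J}(1-y_i)(1+2y_i\partial)f\Big](Y)\,dr\,d\omega,
\]
where $\partial$ differentiates $f$ only.
\end{theorem}

Apart from nonnegative weights, each direction $\omega$ enters only through the scalar variances $s_1,\ldots,s_n$. This allows us to study one direction at a time.

The formula combines two known devices. One is to cancel a determinant against Gaussian integrals, as in the supersymmetry method (Efetov, 1997). The other is to write an expected determinant in terms of mixed discriminants (Bapat, 1989; Marcus, Spielman and Srivastava, 2015).

\section{Asymptotic F Theory}

\subsection{Arbitrary covariance matrices}

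\begin{theorem}\label{main}
For every $p\geq2$, there is a constant $x_p$ such that
\[
\PP_\Sigma(W>x)\leq\pi_n(x)\quad\text{for all }n,\text{ all }\Sigma,\text{ and all }x\in[x_p,n),
\]
with equality only if $\Sigma_1=\cdots=\Sigma_n$. Consequently, there are $\alpha_p>0$ and $n_p$ such that
\[
\sup_\Sigma\PP_\Sigma(W>x_{n,\alpha})=\alpha\quad\text{for all }\alpha\leq\alpha_p\text{ and }n\geq n_p.
\]
\end{theorem}

The matrices need not commute, they may be nearly singular, and a few of them may dominate the rest. The range of $x$ extends to the end of the support.

\subsection{Conventional levels}

The largest share of the total variance that a single group carries in any direction is
\[
m=\max_i\max_{\omega\neq0}\frac{\omega'\Sigma_i\omega}{\sum_j\omega'\Sigma_j\omega}\geq\frac1n.
\]
Let $\alpha_p^*=\PP(\chi_p^2>p+2)$.

\begin{theorem}\label{conv}
(a) For each $\bar\alpha<\alpha_p^*$, there is $\bar m>0$ such that $\PP_\Sigma(W>x_{n,\alpha})\leq\alpha$ whenever $\alpha\leq\bar\alpha$ and $m\leq\bar m$.

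(b) For each $\alpha\in(\alpha_p^*,1/2]$, there is $\bar m>0$ such that $\PP_\Sigma(W>x_{n,\alpha})>\alpha$ whenever $m\leq\bar m$ and the $\Sigma_i$ are not all equal.

In both parts, $\bar m$ depends only on $p$ and the stated level.
\end{theorem}

The cutoff $\alpha_p^*$ increases with $p$ (Pinelis, 2021). It is $0.135$, $0.172$, and $0.199$ for $p=2$, $3$, and $4$. At $p=1$, the same expression gives the Bakirov--Sz\'ekely level $0.083$.

\subsection{Two restrictions}

\begin{theorem}\label{two}
Let $p=2$.

(a) For all $n\geq3$, all $\Sigma$, and all $x\geq5.99$, we have $\PP_\Sigma(W>x)\leq\PP(\chi_2^2>x)$.

(b) There is a constant $n_2$ such that $\sup_\Sigma\PP_\Sigma(W>x_{n,\alpha})=\alpha$ for all $\alpha\leq0.05$ and $n\geq n_2$.
\end{theorem}

Part (a) involves no unspecified constant. Rejecting when $W_T>2\log20\approx5.9915$ gives a valid 5\% test for any number of groups. The bound of Pinelis (1994) would require the critical value $8.98$. Since $\pi_n$ converges to the chi-square tail, no value below $2\log20$ is valid for all $n$.

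\section{The F Test in the presence of time-varying second moments}

Consider the time series regression $y_t=z_t'\gamma+e_t$ for $t=1,\ldots,T$, and let $R$ be a matrix with $p$ linearly independent rows.

\begin{assumption}\label{A2}
As processes in $a\in[0,1]$,
\[
\frac1T\sum_{t\leq aT}z_tz_t'\to^p\int_0^aQ(s)ds,\qquad
\frac1{\sqrt T}\sum_{t\leq aT}z_te_t\to^d\int_0^a\Omega(s)^{1/2}d\mathbb B(s),
\]
where $\mathbb B$ is a standard Brownian motion, and $Q(\cdot)$ and $\Omega(\cdot)$ are nonrandom, integrable, and positive definite.
\end{assumption}

Divide the sample into $n$ consecutive blocks, each a fixed fraction of the sample. Let $\hat\gamma_i$ be the OLS estimator from block $i$. To test a value of $R\gamma$, we take $\hat\beta_i=R\hat\gamma_i$. To test for a break in $R\gamma$ at a known fraction of the sample, we divide each regime into $n$ blocks and let $\hat\beta_i$ be $R$ times the difference between the estimators from the $i$-th blocks of the two regimes.

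\begin{corollary}\label{cor}
Let Assumption \ref{A2} hold. In both problems, the limiting null rejection probability of the F test is at most $\alpha$ in the cases covered by Theorems \ref{main}, \ref{conv}(a), and \ref{two}(b). When $p=2$, the same holds for the chi-square test based on $W_T$, for all $n\geq3$ and $\alpha\leq0.05$.
\end{corollary}

Neither $Q(\cdot)$ nor $\Omega(\cdot)$ has to be estimated.

\section{Conclusion}

This study shows that equal covariance matrices are least favorable for the upper tail of Hotelling's statistic. It thereby extends heterogeneity-robust inference with standard critical values from one restriction to several.

It remains open whether the 5\% F test is valid for all $n>p$ and all covariance matrices. Our results show where a counterexample would have to lie. It must contain a group whose share of the variance exceeds $\bar m$, and for $p=2$ it must have fewer than $n_2$ groups.

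\section{Appendix of Proofs}

The constants $C,c>0$ depend only on $p$ unless a subscript says otherwise, and $\|\cdot\|$ is the Frobenius norm. We write $\pi^*$ and $\rho^*$ for the tail probability and the density of $W$ under $\PP^*$. Let $X$ be the $n\times p$ matrix with rows $X_i'$, and let $P=XV^{-1}X'$, so that $W=\mathbf 1'P\mathbf 1$.

A common nonsingular transformation of the $X_i$ does not change the law of $W$ under $\PP$ or $\PP^*$. We therefore normalize $\sum_i\Sigma_i=I$ and define
\[
\Delta_i=\Sigma_i-I/n,\qquad D=\sum_i\|\Delta_i\|^2,\qquad\Lambda=\int\sum_i(\omega'\Delta_i\omega)^2d\omega.
\]
Then $\sum_i\Delta_i=0$, $\sum_is_i=1$, and
\begin{equation}\label{basic}
m\leq\frac1n+\sqrt D,\qquad\sum_i\|\Sigma_i\|^2=\frac pn+D\leq pm,\qquad\frac{2D}{p(p+2)}\leq\Lambda\leq D.
\end{equation}

We use three further facts. First, each moment of $\tr V$ is bounded, and $\E\|V-I\|^2\leq Cm$. So $N\leq C$, and $N\to1$ as $m\to0$. On Gaussian polynomials of a given degree, the $L^a$ norms with $0<a<\infty$ are equivalent, with constants that do not depend on the number of variables (Janson, 1997, Theorem 5.10). This gives
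\begin{equation}\label{hyper}
\{\E(\det V)^2\}^{1/2}\leq CN^2.
\end{equation}
Second, with $K=3p+14$, the concavity of the logarithm gives
\begin{equation}\label{decay}
\prod_i(1+rs_i)\geq(1+r/K)^K\quad\text{if }\max_is_i\leq1/K.
\end{equation}
Third, let $\mathsf d$ be the mixed discriminant, that is, the symmetric $p$-linear form with $\mathsf d(M,\ldots,M)=\det M$. It is nonnegative on positive semidefinite matrices, and it vanishes when a rank-one argument is repeated. Put
\[
\mathcal D\{M_i\}=\sum_{i_1,\ldots,i_p\text{ distinct}}\mathsf d(M_{i_1},\ldots,M_{i_p}).
\]
For complex matrices, inclusion--exclusion over the partitions of $\{1,\ldots,p\}$ yields
\begin{equation}\label{md}
\Big|\mathcal D\{M_i\}-\det\sum_iM_i\Big|\leq Cb^2\Big(b+\Big\|\sum_iM_i\Big\|\Big)^{p-2},\qquad b^2=\sum_i\|M_i\|^2.
\end{equation}
Indeed, a singleton block contributes the argument $\sum_iM_i$, and a block of size $k\geq2$ contributes a factor of at most $\sum_i\|M_i\|^k\leq b^k$.

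\begin{proof}[Proof of Lemma \ref{mix}]
The joint density of $(X,\eta)$ is proportional to
\[
(\det V)^{1/2}\exp\Big\{-\frac12\sum_iX_i'(\Sigma_i^{-1}+\eta\eta')X_i\Big\},
\]
which gives (a). If the $\Sigma_i$ are equal, then $P$ is independent of $V$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
Fix $\omega$. Let $\xi_i=X_i'\omega/\sqrt{s_i}$ and $b_i=\Sigma_i\omega/\sqrt{s_i}$. Given $\xi$, the $X_i$ are independent with second moments $\xi_i^2b_ib_i'+(\Sigma_i-b_ib_i')$, and both terms are positive semidefinite. Since $\det V=\mathcal D\{X_iX_i'\}$, we have
\begin{equation}\label{cJ}
\E[\det V\mid\xi]=\mathcal D\{\Sigma_i+(\xi_i^2-1)b_ib_i'\}=\sum_{|J|\leq p}c_J(\omega)\prod_{i\in J}\xi_i^2,\qquad c_J(\omega)\geq0.
\end{equation}
For real $t$,
\[
(\det V)^{1/2}e^{t^2W/2}=(2\pi)^{-p/2}\int_{\mathbb R^p}\det V\cdot e^{t\theta'S-\theta'V\theta/2}\,d\theta.
\]
Write $\theta=\sqrt r\,\omega$, so that $(2\pi)^{-p/2}d\theta=c_pr^{p/2-1}dr\,d\omega$. The exponential is the product of the factors $\exp(t\sqrt{rs_i}\,\xi_i-rs_i\xi_i^2/2)$. The $i$-th factor has mean $(1-y_i)^{1/2}e^{t^2y_i/2}$, and inserting $\xi_i^2$ multiplies this mean by $(1-y_i)(1+t^2y_i)$. Tonelli's theorem and (\ref{cJ}) now give the result for $f(w)=e^{t^2w/2}$.

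The right side of the asserted formula has the form $\sum_{k\leq p}\int f^{(k)}d\mu_k$. The measures $\mu_k$ on $[0,n]$ are finite by the case $t=0$. Comparing powers of $t^2$ gives the result for polynomials, which are dense in $C^p[0,n]$.
\end{proof}

We next rewrite Theorem \ref{rep} near a point $x\in[1,n)$. Let
\[
q=1-x/n,\qquad B=B(x)=x^{p/2-1}q^{(n-p)/2},\qquad\delta=x\sqrt D,\qquad a_i=x\,\omega'\Delta_i\omega.
\]
Then $\sum_ia_i=0$ and $\sum_ia_i^2\leq\delta^2$. Substitute $r=(x+u)/q$, and put
\begin{equation}\label{gv}
g_i=\frac q{1-y_i}=1+a_i+us_i,\qquad v=\frac{Y-x}q=\sum_i\Big(1-\frac1{g_i}\Big)=u-\sum_i\frac{(g_i-1)^2}{g_i}.
\end{equation}
By the polynomial identity in (\ref{cJ}), for smooth $\chi$ we have
\begin{equation}\label{loc}
N\,\E^*\chi\Big(\frac{W-x}q\Big)=\int\mathcal I_\chi(\omega)d\omega,\qquad
\mathcal I_\chi(\omega)=c_pB\int_{-x}^\infty\Big(1+\frac ux\Big)^{p/2-1}\prod_ig_i^{-1/2}\,[\mathcal P(2\partial)\chi](v)\,du,
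\end{equation}
where $\mathcal P$ is the polynomial of degree at most $p$ given by
\begin{equation}\label{M}
\mathcal P(\lambda)=\mathcal D\{M_i\},\qquad M_i=\Sigma_i+\frac{x+u}{g_i}\Big(\frac\lambda{g_i}-1\Big)\Sigma_i\omega\omega'\Sigma_i.
\end{equation}
The beta density satisfies
\[
q\rho_n(x+qv)=k_nB\,(1+qv/x)^{p/2-1}(1-v/n)^{(n-p)/2-1},
\]
where $k_n\to c_p$ as $n\to\infty$. By dominated convergence, for fixed $L\geq0$ and uniformly in $n>x$,
\begin{equation}\label{null}
\frac{\pi_n(x+qL)}{c_pB(x)}\to2e^{-L/2}\quad\text{and}\quad\frac{B(x+qL)}{B(x)}\to e^{-L/2}\qquad\text{as }x\to\infty.
\end{equation}

Let $\psi(g)=\log g+1/g-1\geq0$, and let $\Psi(\omega)=\sum_i\psi(g_i)$, evaluated where $Y=x$. Finally, let
\[
\nu(\omega)=\mathcal I_1(\omega)=\E[\det V\cdot(\omega'V\omega)^{-p/2}],
\]
so that $\int\nu\,d\omega=N$.

\begin{lemma}\label{ray}
Let $6p\leq x<n$. If $\chi$ vanishes on $(-\infty,0]$ and $\chi,\chi',\ldots,\chi^{(p)}$ are bounded, then
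\[
|\mathcal I_\chi(\omega)|\leq C_\chi B\,\nu(\omega)\exp\{-\tfrac18\min(\Psi(\omega),\log x)\}.
\]
In particular, $\pi^*(x+q)\leq CB(x)$.
\end{lemma}

\begin{proof}
In this proof, a prime denotes the derivative with respect to $\log r$. Let
\[
h=r^{p/2}\prod_i(1-y_i)^{1/2},\qquad h_J=h\prod_{i\in J}(1-y_i).
\]
Then $y_i'=y_i(1-y_i)$, $(\log h)'=(p-Y)/2$, and $Y'\leq\tau_0:=Y(1-Y/n)$. Define $r_0<r_1$ by $Y(r_0)=2p$ and $Y(r_1)=x$.

We compare the terms with a given $J$ in $\mathcal I_\chi$ and in $\nu$, omitting the common factor $c_pc_J$. Since $(\log h_J)'\leq p/2$, the term in $\nu$ is $\int h_J\,dr/r\geq c\,h_J(r_0)$. The term in $\mathcal I_\chi$ is bounded in absolute value by
\[
C_\chi\int_{r_1}^\infty h_J\prod_{i\in J}(1+y_i/q)\,\frac{dr}r.
\]
The logarithmic derivative of the integrand is at most $(p-x)/2+p\leq-x/4$. So the ratio of the two terms is at most
\begin{equation}\label{ratio}
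\frac{C_\chi}x\cdot\frac{h(r_1)}{h(r_0)}\prod_{i\in J}\ell_i,\qquad\ell_i=\frac{1-y_i(r_1)}{1-y_i(r_0)}\Big(1+\frac1q\Big).
\end{equation}

Put $\tilde g_i(r)=(1-Y/n)/(1-y_i)$. Since $\sum_i1/\tilde g_i=n$, the function $\tilde\Psi=\sum_i\psi(\tilde g_i)$ equals $\sum_i\log\tilde g_i$. Hence $\tilde\Psi'=Y(1-Y'/\tau_0)\geq0$ and $\tilde\Psi(r_1)=\Psi(\omega)$. With $\bar h=Y^{p/2}(1-Y/n)^{(n-p)/2}$, direct differentiation gives
\[
\{\log(h/\bar h)\}'=-\tfrac12(1-p/Y)\tilde\Psi'\leq-\tfrac14\tilde\Psi'\quad\text{for }r\geq r_0.
\]
As $\bar h(r_1)=xB$ and $\bar h(r_0)\geq c$, we obtain
\begin{equation}\label{hr}
h(r_1)/h(r_0)\leq CxB\exp\{-\tfrac14[\tilde\Psi(r_1)-\tilde\Psi(r_0)]\}.
\end{equation}

Call $i$ heavy if $y_i(r_0)>1/2$ and light otherwise. There are fewer than $4p$ heavy indices. The inequality $Y'\leq\tau_0$ says that $[\log\{Y/(1-Y/n)\}]'\leq1$, and so $r_1/r_0\geq x/(3pq)$. For heavy $i$,
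\[
\frac{1-y_i(r_0)}{1-y_i(r_1)}=1+\Big(\frac{r_1}{r_0}-1\Big)y_i(r_0)\geq\frac x{6pq}.
\]
It follows that $\ell_i\leq2$ and $\psi(\tilde g_i(r_1))-\psi(\tilde g_i(r_0))\geq\log x-C$.

For light $i$, we have $\tilde g_i(r_0)\in[2/3,2]$, so $\psi(\tilde g_i(r_0))\leq C\{y_i(r_0)-2p/n\}^2$. The sum of these terms is at most $C$. Also,
\[
\ell_i\leq2\{1+1/\tilde g_i(r_1)\}\leq C\exp\{\psi(\tilde g_i(r_1))/8\}.
\]
By (\ref{hr}), the bound (\ref{ratio}) is therefore at most $C_\chi Be^{-\Psi(\omega)/8}$ if all indices are light, and at most $C_\chi Bx^{-1/4}$ otherwise. Summing over $J$ proves the first claim. For the second, take a fixed $\chi\geq0$ that equals one on $[1,\infty)$.
\end{proof}

\begin{lemma}\label{far}
For each $\delta_1>0$, there is $w_1$ such that $\pi^*(w)<\pi_n(w)$ whenever $w_1\leq w<n$ and $w\sqrt D\geq\delta_1$.
\end{lemma}

\begin{proof}
Suppose that the claim fails along a sequence with $w\to\infty$. Write $w=x+q$, where $x=(w-1)/(1-1/n)$. Passing to a subsequence, we may assume that $\delta\to\delta_\infty\in(0,\infty]$. By (\ref{null}), it suffices to show that
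\begin{equation}\label{goal}
\limsup\pi^*(x+q)/(c_pB)<2e^{-1/2}.
\end{equation}

Fix $M$, and let $\mathcal A=\{\omega:\Psi(\omega)\leq M\}$. Take $\omega\in\mathcal A$ and consider the point where $v=0$. There, $g_i\geq1/C_M$ and $\sum_i(g_i-1)^2\leq C_M$, so (\ref{gv}) gives $0\leq u\leq C_M$. The deviation of $g_i$ from the average of $g_1,\ldots,g_n$ is $(1+u/x)a_i$. Also, $1+a_i=q+xs_i\geq g_i/(1+u/x)$. After enlarging $C_M$, we thus have
\begin{equation}\label{flat}
\sum_ia_i^2\leq C_M\quad\text{and}\quad1+a_i\geq1/C_M\qquad\text{on }\mathcal A.
\end{equation}

\emph{Case 1: $\delta_\infty=\infty$.} By (\ref{flat}), $\max_is_i\to0$ uniformly on $\mathcal A$. So (\ref{decay}) eventually gives
\[
\E(\omega'V\omega)^{-p}=C\int_0^\infty r^{p-1}\prod_i(1+rs_i)^{-1/2}dr\leq C\quad\text{on }\mathcal A.
\]
The Cauchy--Schwarz inequality and (\ref{hyper}) then give $\nu/N\leq C$ on $\mathcal A$.

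Along a further subsequence, the quartic form $\sum_ia_i^2/\delta^2$ converges uniformly on the sphere. Its limit is a nonzero polynomial by (\ref{basic}), so the zero set of the limit has measure zero. By (\ref{flat}), the measure of $\mathcal A$ tends to zero. Lemma \ref{ray} now bounds the left side of (\ref{goal}) by $Ce^{-M/8}$, and $M$ is arbitrary.

\emph{Case 2: $\delta_\infty<\infty$.} Here $xm\leq1+\delta$, so $\sum_is_i^2\to0$ and $N\to1$. Uniformly over $\omega\in\mathcal A$ and bounded $u$, (\ref{gv}) and (\ref{flat}) give
\[
v=u-\sum_i\frac{a_i^2}{1+a_i}+o(1),\qquad\sum_i\log g_i=v+\sum_i\psi(1+a_i)+o(1).
\]
Substitute $\Sigma_i\omega=\omega/n+\Delta_i\omega$ into (\ref{M}). The $g_i$ are bounded away from zero, and $\sum_i(g_i-1)^2$ is bounded. So for $|\lambda|\leq1$,
\[
\sum_iM_i=I+\frac xn(\lambda-1)\omega\omega'+O\Big(\frac\delta{\sqrt n}+\frac{\delta^2}x\Big)+o(1),\qquad\sum_i\|M_i\|^2\to0.
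\]
By (\ref{md}), $\mathcal P(\lambda)=1+(x/n)(\lambda-1)+o(1)$, coefficient by coefficient.

Let $\chi$ be smooth and supported in $[0,L+1]$, with $1_{[1,L]}\leq\chi\leq1$. Since $v$ increases with $u$, only bounded $u$ contribute to $\mathcal I_\chi$ on $\mathcal A$. Using $\int e^{-v/2}(2\chi'-\chi)dv=0$, we obtain
\[
\frac{\mathcal I_\chi(\omega)}{c_pB}=\exp\Big\{-\frac12\sum_i\psi(1+a_i)\Big\}\int e^{-v/2}\chi(v)dv+o(1)\quad\text{uniformly on }\mathcal A.
\]
By Lemma \ref{ray}, the complement of $\mathcal A$ contributes at most $C_\chi Be^{-M/8}$. The same lemma at the point $x+q(L-1)$, together with (\ref{null}), eventually gives $\pi^*(x+qL)\leq CBe^{-L/2}$. Take the upper limit along the sequence, and then let $M\to\infty$, $\chi\downarrow1_{[1,L]}$, and $L\to\infty$ in that order. The left side of (\ref{goal}) is then at most
\[
2e^{-1/2}\limsup\int\exp\Big\{-\frac12\sum_i\psi(1+a_i)\Big\}d\omega.
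\]
The $a_i$ are bounded, so $\psi(1+a_i)$ is at least a fixed positive multiple of $a_i^2$. The sum $\sum_ia_i^2$ is bounded, and its mean over $\omega$ is at least $c\delta^2$. Hence the last upper limit is less than one.
\end{proof}

Let $Q_n$ be the monic quadratic polynomial that is orthogonal to $1$ and $w$ under $\rho_n$. As $n\to\infty$, its coefficients converge to those of $w^2-2(p+2)w+p(p+2)$. Put
\[
\kappa_n=\frac{(n+3)(n+4)}{4n(n-1)}.
\]

\begin{lemma}\label{near}
There is $m_0>0$ such that, if $m\leq m_0$, $1\leq x<n$, and $\delta\leq1/40$, then
\[
\Big|\frac{\rho^*(x)}{\rho_n(x)}-1+\kappa_n\Lambda Q_n(x)\Big|\leq C\delta^3.
\]
\end{lemma}

\begin{proof}
Assume $D>0$. Consider the path $\Sigma_i(t)=I/n+t\Delta_i$ for $t\in[0,1]$, with corresponding $N_t$ and $\rho_t^*$. Choose $m_0\leq\min(1/100,1/K)$ so small that $N_t\geq1/2$.

\emph{Step 1: derivatives of $N_t\rho_t^*$.} In (\ref{loc}), change variables from $u$ to $v$ and integrate by parts. With $\mathcal P_k$ denoting the coefficients of $\mathcal P$, this gives
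\begin{equation}\label{dens}
\frac{N_t\rho_t^*(x)}{\rho_n(x)}=\frac{c_p}{k_n}\int\sum_{k=0}^p(-2\partial_v)^k\Big[\Big(1+\frac ux\Big)^{p/2-1}\prod_ig_i^{-1/2}\,\mathcal P_k\frac{\partial u}{\partial v}\Big]_{v=0}d\omega,
\end{equation}
where now $g_i=1+ta_i+u(1/n+ta_i/x)$.

Allow $t$ and $u$ to be complex, with $|t|\leq1/(20\delta)$ and $|u|\leq1/2$. Since $n\geq100$, we have $\sum_i|g_i-1|^2\leq1/64$. Hence $|v-u|\leq1/56$ and $\sum_i\log g_i=u+O(1)$. By Rouch\'e's theorem, each $|v|<1/4$ corresponds to a unique $|u|<1/2$, which is holomorphic in $(v,t)$. Moreover, $x\sum_i\|\Sigma_i(t)\|^2\leq p+1$, so the $\mathcal P_k$ are bounded by (\ref{md}).

Cauchy's estimates in $v$ show that (\ref{dens}) is a holomorphic function of $t$ that is bounded by $C$ on $|t|<1/(20\delta)$. Its $j$-th derivative on $[0,1]$ is therefore $O(\delta^j)$ for $j\leq3$.

\emph{Step 2: derivatives of $N_t$.} Theorem \ref{rep} with $f=1$ reads
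\[
N_t=c_p\int\!\!\int_0^\infty r^{p/2-1}\prod_i(1+rs_i)^{-1/2}\,\mathcal D\Big\{\Sigma_i-\frac{r\Sigma_i\omega\omega'\Sigma_i}{1+rs_i}\Big\}dr\,d\omega,
\]
with $\Sigma_i$ and $s_i$ evaluated at $t$. Fix $t\in[0,1]$, and replace it by $t+z$ for complex $z$ with $|z|\sqrt D\leq\frac12(1+r)^{-2}$. Put $e_i=\omega'\Delta_i\omega$. Since $\sum_ie_i=0$, the sum $\sum_i\log(1+rs_i)$ changes by
\[
\sum_i\log\Big(1+\frac{rze_i}{1+rs_i}\Big)=-r^2z\sum_i\frac{e_is_i}{1+rs_i}+O(1)=O(1).
\]
By (\ref{md}), the factor $\mathcal D$ is $O((1+r)^p)$. By Cauchy's estimates and (\ref{decay}), the $j$-th derivative of the integrand is at most
\[
CD^{j/2}r^{p/2-1}(1+r)^{p+2j-K/2}.
\]
This is integrable for $j\leq3$, so the $j$-th derivative of $N_t$ is $O(D^{j/2})=O(\delta^j)$. Together with Step 1, this shows that the third derivative of $\rho_t^*(x)/\rho_n(x)$ is $O(\delta^3)$ on $[0,1]$.

\emph{Step 3: the Taylor coefficients at $t=0$.} Rescale the covariance matrices to $I+tA_i$, where $A_i=n\Delta_i$, and let $H_j=\sum_iX_i'A_i^jX_i$. Up to a nonrandom factor, the likelihood ratio of $\PP_t^*$ to $\PP_0^*$ is
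\[
1+tH_1/2+t^2(H_1^2/8-H_2/2)+\cdots.
\]
The ratio $\rho_t^*/\rho_n$ is the conditional mean of the likelihood ratio given $W$.

Under $\PP_0^*$, we have $X=UV^{1/2}$, where $U$ is a uniformly distributed orthonormal frame and $V$ is an independent standard Wishart matrix with $n+1$ degrees of freedom. Given $W$, the rows are exchangeable, each row is spherically symmetric, and $V$ keeps its law. Write $\E_W$ for this conditional mean. Since $\sum_iA_i=0$, we have $\E_WH_1=0$ and
\[
\E_WH_1^2=\sum_i\big\{\E_W(X_1'A_iX_1)^2-\E_W(X_1'A_iX_1)(X_2'A_iX_2)\big\}.
\]
Neither $\E_WH_2$ nor $\E_W(\tr A_iV)^2$ depends on $W$. Expanding the latter eliminates the cross term in the last display. Also, $|X_1|^2$ is $P_{11}$ times an independent $\chi^2_{n+1}$ variable. Therefore,
\[
\E_WH_1^2=\text{const}+\frac n{n-1}\,n^2\Lambda\,(n+1)(n+3)\,\E_WP_{11}^2.
\]

Put $b=W/n$ and $\iota=\mathbf1/\sqrt n$. The compression of $P$ to $\iota^\perp$ has trace $p-b$ and squared norm $p-2b+b^2$, and $|P\iota-b\iota|^2=b(1-b)$. Averaging over the orthogonal maps that fix $\iota$ gives
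\[
n^2\E_WP_{11}^2=b^2+2b(p-b)+4b(1-b)+\frac{n-1}{n+1}\{(p-b)^2+2(p-2b+b^2)\}.
\]
The coefficient of $b^2$ is $-2(n+4)/(n+1)$.

Thus the coefficient of $t$ in $\rho_t^*/\rho_n$ is zero, and the coefficient of $t^2$ is a quadratic polynomial with leading coefficient $-\kappa_n\Lambda$. Each $\PP_t^*$ is invariant under sign changes of the rows, so $\E_t^*W=\tr P=p$ for all $t$. The polynomial is therefore orthogonal to $1$ and $w$, and it equals $-\kappa_n\Lambda Q_n$. Taylor's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D>0$. For large $w<n$, we have $Q_n(w)\geq w^2/2$. Also, $m\leq(1+w\sqrt D)/w$. By Lemma \ref{near} and (\ref{basic}), there are $\delta_1>0$ and $x_p$ such that
\[
\rho^*(w)<\rho_n(w)\quad\text{whenever }x_p\leq w<n\text{ and }w\sqrt D\leq\delta_1.
\]
Enlarge $x_p$ so that Lemma \ref{far} applies with this $\delta_1$. That lemma gives $\pi^*(x)<\pi_n(x)$ when $x\sqrt D\geq\delta_1$. Otherwise, let $\bar x=\min(n,\delta_1/\sqrt D)$. Then $\pi^*(\bar x)\leq\pi_n(\bar x)$, and we integrate the density inequality over $(x,\bar x)$. In both cases,
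\begin{equation}\label{tilted}
\pi^*(x)<\pi_n(x)\quad\text{for }x_p\leq x<n.
\end{equation}
If the $\Sigma_i$ are not all equal, then neither are the $\Sigma_i^\eta$. The first claim now follows from Lemma \ref{mix}. For the second, take an integer $n_p>x_p$ and $\alpha_p=\inf_{n\geq n_p}\pi_n(x_p)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Let $\bar Q_n(x)=\int_x^nQ_n\rho_n$. For all large $n$, all $\Sigma$, and $1\leq x\leq x_p$, we claim that
\begin{equation}\label{exp}
|\pi^*(x)-\pi_n(x)+\kappa_n\Lambda\bar Q_n(x)|\leq CD^{3/2}.
\end{equation}
The left side is bounded, so we may assume that $D$ is small and positive. Integrate Lemma \ref{near} against $\rho_n$ from $x$ to $\bar x=\min\{n,1/(40\sqrt D)\}$. Each moment of $\rho_n$ is bounded in $n$, so the error is $O(D^{3/2})$. By (\ref{tilted}) and Markov's inequality, $\pi^*(\bar x)\leq\pi_n(\bar x)\leq CD^{3/2}$ and $|\bar Q_n(\bar x)|\leq C\sqrt D$. This proves (\ref{exp}). With $f_p$ denoting the $\chi_p^2$ density, we also have
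\begin{equation}\label{Qbar}
\bar Q_n(x)\to2xf_p(x)(x-p-2)\quad\text{uniformly on }[1,x_p].
\end{equation}

We now apply (\ref{exp}) to $\Sigma^\eta$. Let $D^\eta$ and $\Lambda^\eta$ be the values of $D$ and $\Lambda$ after $\Sigma^\eta$ is normalized, and let $\mu=m|\eta|^2$. We have
\[
\Sigma_i^\eta-\Sigma_j^\eta=(I+\Sigma_i\eta\eta')^{-1}(\Sigma_i-\Sigma_j)(I+\eta\eta'\Sigma_j)^{-1}.
\]
Each outer factor is within $\mu$ of $I$ in operator norm, and the eigenvalues of $\sum_i\Sigma_i^\eta$ lie in $[1/(1+\mu),1]$. Since $D=(2n)^{-1}\sum_{i,j}\|\Sigma_i-\Sigma_j\|^2$, it follows that
\[
(1-\mu)_+^4D\leq D^\eta\leq(1+\mu)^6D.
\]
The density of $\eta$ is
\[
(2\pi)^{-p/2}\prod_i(1+\eta'\Sigma_i\eta)^{-1/2}\,\E_{\Sigma^\eta}(\det V)^{1/2}.
\]
By (\ref{decay}), this is at most $C(1+|\eta|^2)^{-K/2}$ when $m\leq1/K$, and so $\E|\eta|^9\leq C$. For small $m$, we conclude that $\E\Lambda^\eta\geq cD$ and $\E(D^\eta)^{3/2}\leq CD^{3/2}$. By Lemma \ref{mix} and (\ref{basic}),
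\[
\PP_\Sigma(W>x)-\pi_n(x)=-\kappa_n\bar Q_n(x)\,\E\Lambda^\eta+O(D\sqrt m).
\]

As $m\to0$, we have $n\to\infty$, and $x_{n,\alpha}$ converges to the chi-square quantile. In part (a), the critical values are eventually above $p+2$ and bounded away from it. Those below $x_p$ are covered by the last display and (\ref{Qbar}), and the others by Theorem \ref{main}. In part (b), the limiting critical value lies in $(1,p+2)$, where the limit in (\ref{Qbar}) is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
\emph{Step 1: a formula for the tail.} We recover the law of $W$ from a randomly directed scalar statistic. Jing et al.\ (2026) use a related inversion for moderate deviations.

Under $\PP^*$, draw $\theta\sim N(0,V^{-1})$ given $X$, and put $\zeta=X\theta$. Given $X$, the vector $\zeta/|\zeta|$ is uniform on the unit circle of the column space of $X$. Hence $(\mathbf1'\zeta)^2/|\zeta|^2=W\cos^2\vartheta$, where $\vartheta$ is uniform and independent of $W$.

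Given $\theta$, the law of $X$ is $\PP_{\Sigma^\theta}$ tilted by $\det V$. By (\ref{cJ}), the law of $\zeta$ is then a mixture of product laws indexed by sets $J$ with $|J|\leq2$. In this proof, we set $s_i=\theta'\Sigma_i^\theta\theta$. For $i\notin J$, the density of $\zeta_i$ is the $N(0,s_i)$ density $\phi_{s_i}$. For $i\in J$, it is
\[
\zeta_i^2\phi_{s_i}/s_i=(1+2\partial_i)\phi_{s_i},\qquad\partial_i=s_i\,\partial/\partial s_i.
\]

Define $y_i$ from these $s_i$ as in (\ref{y}), with $r$ chosen so that $Y=x$. Put
\[
t_i=y_i(1-y_i),\quad\tau=\sum_it_i,\quad G(x)=\frac x\tau\prod_i(1-y_i)^{1/2},\quad G_J=\prod_{i\in J}(1+2\partial_i)G,
\]
where the derivatives hold $x$ fixed. Use $|\zeta|^{-2k}=\{2^k\Gamma(k)\}^{-1}\int_0^\infty r^{k-1}e^{-r|\zeta|^2/2}dr$ and $dr/r=dY/\tau$. Under the product law with $J=\emptyset$, this gives
\[
\E\frac{(\mathbf1'\zeta)^{2k}}{|\zeta|^{2k}}=\frac{(2k-1)!!}{2^kk!}\int_0^nkx^{k-1}G(x)dx,\qquad k\geq1.
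\]
The constant in front is $\E\cos^{2k}\vartheta$. For general $J$, differentiation replaces $G$ by $G_J$.

For fixed $\Sigma$, the ratios $s_i/s_j$ are bounded uniformly in $\theta$. So $G$ is bounded, and by (\ref{GJ}) below so are the $G_J$. This justifies the differentiation and the averaging over $(\theta,J)$. Comparing moments, we obtain
\begin{equation}\label{tail2}
\pi^*(x)=\E\,G_J(x),\qquad0<x<n.
\end{equation}

\emph{Step 2: computing $G_J$.} Let $\mu=\sum_kt_ky_k/\tau$ and $\mu_2=\sum_kt_ky_k^2/\tau$. From $\partial_iy_k=t_k(1\{i=k\}-t_i/\tau)$, we get
\[
\partial_i\tau=-2t_i(y_i-\mu),\qquad\partial_i\mu=\frac{t_i}\tau\{2(1+\mu)(y_i-\mu)-3(y_i^2-\mu_2)\}.
\]
For $J=\{1,2\}$, it follows that
\begin{equation}\label{GJ}
G_J=G\Big(R_1R_2+\frac{2t_1t_2}{\tau^2}\Xi\Big),\qquad R_i=1-y_i+\frac{t_i}\tau\{x+4(y_i-\mu)\},
\end{equation}
where
\[
\Xi=\tau-x-2x\mu+(2x-8-16\mu)(y_1+y_2)+12(y_1^2+y_2^2)+8y_1y_2+16\mu^2+12(\mu-\mu_2).
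\]
Other pairs follow by relabeling. If $|J|<2$, the same formula holds with the explicit $y_i$ and $t_i$ of each missing index set to zero.

\emph{Step 3: bounding $G_J$.} Let $x_0=5.99$ and $\varepsilon=\sum_ky_k^2/x$, so that $\tau=x(1-\varepsilon)$. We prove that
\begin{equation}\label{key}
G_J(x)\leq e^{-x/2}(1-\varepsilon/100)\quad\text{for }x_0\leq x<n.
\end{equation}

Under the weights $y_k/x$, the $y_k$ have mean $\varepsilon$ and variance $(1-\varepsilon)\gamma$, where $\gamma=\varepsilon-\mu$. In particular, $0\leq\mu\leq\varepsilon\leq1$. Let
\[
\varphi(y)=\sum_{j\geq1}\frac{y^j}{2(j+1)},\qquad k(\varepsilon)=\sum_{j\geq0}\frac{\varepsilon^j}{(j+2)(j+3)}.
\]
Then $(1-y)^{1/2}=e^{-y/2-y\varphi(y)}$. For $j\geq2$ and $y\geq0$,
\[
y^j\geq\varepsilon^j+j\varepsilon^{j-1}(y-\varepsilon)+(j-1)\varepsilon^{j-2}(y-\varepsilon)^2.
\]
Averaging this inequality and summing over $j$, we get
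\begin{equation}\label{G}
G\leq(1-\varepsilon)^{-1}\exp\{-x/2-x\varphi(\varepsilon)-xk(\varepsilon)\gamma\}.
\end{equation}
Next, the inequalities $\tau-x\leq-x\mu$, $\mu_2\geq\mu^2$, and $8y_1y_2\leq4(y_1^2+y_2^2)$ give
\[
\Xi\leq\sum_{i=1}^2\{16y_i^2-16\mu y_i+2\mu^2+(x-4)(2y_i-\tfrac32\mu)\}\leq\sum_{i=1}^2\{4y_i-2\mu+\tfrac14(x-4)\}^2.
\]

Suppose first that $x<6$ and $\varepsilon>0.99$. Then $0\leq R_i\leq11$ and $\Xi\leq40.5$, so $G_J\leq202G$. Since $2\varphi(\varepsilon)\geq-\log(1-\varepsilon)-1$, (\ref{G}) gives
\[
e^{x/2}G_J\leq202e^3(1-\varepsilon)^{1.995}<1/2.
\]
We exclude this case from now on.

Put $b=4/x$, and define
\[
A_i=(1-\varepsilon)(1-y_i)+t_i\{1+b(y_i-\mu)\},\qquad\sigma_i=b(y_i-\mu/2)+(1-b)/4.
\]
The bounds above give $G_J\leq e^{-x/2}U^2/Z^2$, where
\[
U=\{\tfrac12(A_1^2+A_2^2)+2t_1t_2(\sigma_1^2+\sigma_2^2)\}^{1/2},\qquad Z=(1-\varepsilon)^{3/2}e^{x\{\varphi(\varepsilon)+k(\varepsilon)\gamma\}/2}.
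\]
For fixed $y_1,y_2\in[0,1]$, the function $U$ is convex in $(\varepsilon,\mu)$, and it is also convex in $b$. We bound it at the vertices of the triangle $0\leq\mu\leq\varepsilon\leq1$.

At $(\varepsilon,\mu)=(0,0)$, we have $0\leq A_i\leq1-0.33y_i^2$, so $A_i^2\leq1-0.55y_i^2$. Also, $(1-y_i)\sigma_i^2\leq(1-y_i)(0.25+0.501y_i)^2\leq0.13$. Hence
\[
U^2\leq1-0.275(y_1^2+y_2^2)+0.52y_1y_2\leq1.
\]
When $\varepsilon=1$, the bound $t_i\leq1/4$ gives
\[
U^2\leq\max_{0\leq y\leq1}\Big[y^2(1-y)^2\{1+b(y-\mu)\}^2+y(1-y)\{b(y-\mu/2)+(1-b)/4\}^2\Big].
\]
At $b=0$, the maximum is $5/64<0.28^2$. At $b=4/x_0$, it is less than $0.039<0.2^2$ for $\mu=1$ (attained near $y=0.68$), and less than $0.17<0.43^2$ for $\mu=0$ (attained near $y=0.61$). Put $e_x=0.08(1-x_0/x)$. By convexity in $b$, we have $U\leq0.2+e_x$ at $(1,1)$ and $U\leq0.43$ at $(1,0)$. Therefore,
\begin{equation}\label{U}
U\leq(1-\varepsilon)+(0.2+e_x)\mu+0.43\gamma\leq1-0.8\varepsilon+e_x\varepsilon+0.23\gamma.
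\end{equation}

To bound $Z$ from below, we use three inequalities.
\begin{itemize}
\item[(i)] $(1-\varepsilon)^{3/2}e^{3\varphi(\varepsilon)}\geq1-0.78\varepsilon$. The difference of the logarithms is $\sum_{j\geq1}\{0.78^j-1.5/(j+1)\}\varepsilon^j/j$. Its coefficients are positive for $j\leq6$ and negative afterwards, so the series divided by $\varepsilon^6$ is decreasing. Its value at one is $-\log0.22-1.5>0$.
\item[(ii)] $(x-6)\varphi(\varepsilon)/2\geq(x-x_0)\varepsilon/8-0.01\varepsilon$. This holds because $\varphi(\varepsilon)\geq\varepsilon/4$ always, and $\varphi(\varepsilon)\leq2\varepsilon$ for $\varepsilon\leq0.99$.
\item[(iii)] $(1-0.8\varepsilon)k(\varepsilon)\geq0.08$. If $k$ is truncated at $j=7$, the product has no positive coefficient other than the constant term, and its value at one is $0.2\times0.4$.
\end{itemize}
Combining (i)--(iii), we obtain
\[
Z\geq(1-0.79\varepsilon)\Big\{1+\frac{(x-x_0)\varepsilon}8+\frac{xk(\varepsilon)\gamma}2\Big\}\geq1-0.79\varepsilon+e_x\varepsilon+0.23\gamma.
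\]
The last expression is at most one, and it exceeds the bound in (\ref{U}) by $\varepsilon/100$. So $U/Z\leq1-\varepsilon/100$, which proves (\ref{key}). Part (a) follows from (\ref{tail2}), (\ref{key}), and Lemma \ref{mix}.

\emph{Step 4: part (b).} We have $x_{n,0.05}\to2\log20>x_0$. By Lemma \ref{mix} and (\ref{tilted}), it suffices to rule out a sequence with $n\to\infty$, $x\in[x_0,x_2]$, and $\pi^*(x)>\pi_n(x)$.

Along such a sequence, $\pi_n(x)=e^{-x/2}+o(1)$, so (\ref{tail2}) and (\ref{key}) force $\E\varepsilon\to0$. Now $y_i^2\leq x\varepsilon$, and $s_i$ is proportional to $y_i/(1-y_i)$. Hence $\max_is_i/\sum_js_j\to0$ in probability. The product laws in Step 1 then give $\sum_i\zeta_i^4/|\zeta|^4\to0$ in probability. The conditional mean of this bounded ratio given $X$ is $\frac38\sum_iP_{ii}^2$. So $\max_iP_{ii}\to0$ in $\PP^*$-probability.

Let $i$ attain the maximum in the definition of $m$. Since $P_{ii}\geq|X_i|^2/\tr V$, for $a>0$ we have
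\[
\PP(P_{ii}<a^2m)\leq\PP(|X_i|^2<am)+\PP(\tr V>1/a)\leq\sqrt a+2a.
\]
By (\ref{hyper}), $\PP^*(\cdot)\leq C\,\PP(\cdot)^{1/2}$. So $\PP^*(P_{ii}\geq a^2m)\geq1/2$ for some fixed $a>0$, and therefore $m\to0$. But then (\ref{basic}), (\ref{exp}), and (\ref{Qbar}) eventually give $\pi^*(x)\leq\pi_n(x)$, because $x_0>4$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If a block corresponds to the interval $\mathcal T\subset[0,1]$, then $\sqrt T$ times its OLS estimation error converges to $(\int_{\mathcal T}Q)^{-1}\int_{\mathcal T}\Omega^{1/2}d\mathbb B$, jointly over the blocks. For disjoint intervals, these limits are independent centered normal vectors with positive definite covariance matrices. Hence Assumption \ref{A1} holds in both problems.
\end{proof}

\section*{References}
\begin{description}
\item Bakirov, N. K. and Sz\'ekely, G. J. (2005). Student's t-test for Gaussian scale mixtures. \emph{Zapiski Nauchnykh Seminarov POMI}, 328:5--19.
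\item Bapat, R. B. (1989). Mixed discriminants of positive semidefinite matrices. \emph{Linear Algebra and its Applications}, 126:107--124.
\item Bester, C. A., Conley, T. G., and Hansen, C. B. (2011). Inference with dependent data using cluster covariance estimators. \emph{Journal of Econometrics}, 165:137--151.
\item Canay, I. A., Romano, J. P., and Shaikh, A. M. (2017). Randomization tests under an approximate symmetry assumption. \emph{Econometrica}, 85:1013--1030.
\item Eaton, M. L. and Efron, B. (1970). Hotelling's $T^2$ test under symmetry conditions. \emph{Journal of the American Statistical Association}, 65:702--711.
\item Efetov, K. (1997). \emph{Supersymmetry in Disorder and Chaos}. Cambridge University Press.
\item Fujikoshi, Y. (1997). An asymptotic expansion for the distribution of Hotelling's $T^2$-statistic under nonnormality. \emph{Journal of Multivariate Analysis}, 61:187--193.
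\item Hounyo, U. and Kim, M. S. (2025). Robust two-sample inference under serial dependence. arXiv:2512.11259.
\item Ibragimov, R. and M\"uller, U. K. (2010). t-statistic based correlation and heterogeneity robust inference. \emph{Journal of Business \& Economic Statistics}, 28:453--468.
\item Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.
\item Jing, B.-Y., Liu, Y., Wang, S., and Zhou, W. (2026). A geometric proof of multivariate self-normalized moderate deviations via ridge regularization. arXiv:2611.05822.
\item Kiefer, N. M. and Vogelsang, T. J. (2005). A new asymptotic theory for heteroskedasticity-autocorrelation robust tests. \emph{Econometric Theory}, 21:1130--1164.
\item Liu, S.-H., Shao, Q.-M., Shi, H., and Xu, J.-Y. (2026). Sharp moderate deviations and uniform Berry--Esseen bounds for Hotelling's $T^2$-statistic via Stein's method. arXiv:2611.08074.
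\item Marcus, A. W., Spielman, D. A., and Srivastava, N. (2015). Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem. \emph{Annals of Mathematics}, 182:327--350.
\item Pinelis, I. (1994). Extremal probabilistic problems and Hotelling's $T^2$ test under a symmetry condition. \emph{Annals of Statistics}, 22:357--368.
\item Pinelis, I. (2021). Monotonicity properties of the gamma family of distributions. \emph{Statistics \& Probability Letters}, 171:109027.
\item Sun, Y. (2013). A heteroskedasticity and autocorrelation robust F test using an orthonormal series variance estimator. \emph{Econometrics Journal}, 16:1--26.
\end{description}

\end{document}
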